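\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bk}{\boldsymbol{k}}
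\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bff}{\boldsymbol{f}}

\begin{document}

\title[Weights for multilinear operators of $S_{0,0}$-type]
{Boundedness of multilinear pseudo-differential operators of
$S_{0,0}$-type: all weights and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kato, Miyachi, and Tomita characterized the weights for which all
bilinear pseudo-differential operators of $S_{0,0}$-type are bounded
from $L^2\times L^2$ to $L^r$, $1\le r\le 2$. We characterize these
weights for $N$-linear operators and for all exponents in
$(0,\infty]$, on Lebesgue spaces, local Hardy spaces, and $bmo$.
We also find the largest rearrangement invariant class of such
weights, and the exact range of Besov smoothness of the symbols for
which the estimate holds.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $N\ge2$ and write $\bxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$.
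A bounded measurable symbol $\sigma(x,\bxi)$ gives the $N$-linear
pseudo-differential operator
\[
T_\sigma(\bff)(x)=\frac1{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\bxi)
\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\bxi ,
\]
where $\bff=(f_1,\dots,f_N)$ and $f_j\in\calS(\R^n)$.
We call $T_\sigma$ bounded from $X_1\times\dots\times X_N$ to $Y$ if
$\|T_\sigma(\bff)\|_Y\le C\prod_j\|f_j\|_{X_j}$ for all such $\bff$,
and we write $\|T_\sigma\|$ for the best constant.
Our symbols are those of the following class, which is due to
Kato--Miyachi--Tomita \cite{KMT1,KMT2}. Put $Q=[-1/2,1/2)^n$.

\begin{defn}
A \emph{weight} is a bounded function $V:(\Z^n)^N\to[0,\infty)$.
Let $\widetilde V$ be the function equal to $V(\bnu)$ on $\bnu+Q^N$.
A smooth symbol $\sigma$ belongs to $S^{\widetilde V}_{0,0}$ if
$|\partial^\alpha_{x,\bxi}\sigma(x,\bxi)|\le C_\alpha\widetilde V(\bxi)$
for every multi-index $\alpha$.
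\end{defn}

The weight $(1+|\bnu|)^m$ gives the H\"ormander class $S^m_{0,0}$.
If $1/p\le\sum_j1/p_j$, all operators of this class are bounded from
$h^{p_1}\times\dots\times h^{p_N}$ to $h^p$ exactly when
\begin{equation}\label{critical}
m\le\min\{n/2,n/p\}-\sum_{j=1}^N\max\{n/2,n/p_j\}.
\end{equation}
Here $h^p$ is the local Hardy space, which is $L^p$ for $p>1$. See
Miyachi--Tomita \cite{MT} and Kato--Miyachi--Tomita \cite{KMT4}.

The results on general weights are stated through the form
\[
\Lambda_V(A_0,\dots,A_N)=\sum_{\bnu\in(\Z^n)^N}V(\bnu)
A_0(\nu_1+\dots+\nu_N)\prod_{j=1}^NA_j(\nu_j),\qquad A_j\ge0 .
\]
By \cite[Theorem 1.3]{KMT1}, for $N=2$ and $1\le r\le2$, all operators
with symbols in $S^{\widetilde V}_{0,0}$ are bounded from
$L^2\times L^2$ to $L^r$ if and only if $\Lambda_V$ is bounded on
$\ell^2\times\ell^2\times\ell^2$. This equivalence was extended to
$L^2$-based amalgam spaces and all $N$ in \cite{KMT2}, and to Wiener
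amalgam spaces and $N=2$ in \cite{KMT3}. On Lebesgue spaces those
extensions give sufficient conditions. In particular, for $N=2$,
$p_1,p_2\ge1$, and $1/p\le1/p_1+1/p_2$, the inequality
\begin{equation}\label{oldcondition}
\Lambda_V(A_0,A_1,A_2)\le C\|A_0\|_{\ell^{\max\{2,p\}}}
\|A_1\|_{\ell^{\max\{2,p_1'\}}}\|A_2\|_{\ell^{\max\{2,p_2'\}}}
\end{equation}
implies boundedness from $L^{p_1}\times L^{p_2}$ to $h^p$
\cite[Theorem 1.4]{KMT3}. This condition is not necessary. As noted
in \cite{KMT3}, it can fail even for the critical power weight.

In this paper we give a necessary and sufficient condition for all
exponents. The spaces are as follows.
\begin{itemize}
\item Each \emph{domain space} $X_j$ is $h^{p_j}$ with $0<p_j\le1$,
or $L^{p_j}$ with $1\le p_j\le\infty$, or $bmo$.
\item The \emph{target space} $Y$ is $L^p$ with $0<p\le\infty$, or
$h^p$ with $0<p\le1$, or the amalgam space $(L^2,\ell^p)$ with
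$0<p\le2$, or $bmo$.
\end{itemize}
The exponent of $bmo$ is $\infty$. We attach to these the
\emph{local spaces}
\[
Z_j=\begin{cases}X_j&(p_j\le2),\\ L^2&(p_j>2),\end{cases}
\quad 1\le j\le N,\qquad
Z_0=\begin{cases}L^2&(p\le2),\\ L^{p'}&(Y=L^p,\ p>2),\\
h^1&(Y=bmo).\end{cases}
\]
Thus each $Z_j$ is $L^{t_j}$ with $1\le t_j\le2$ or $h^{t_j}$ with
$0<t_j\le1$, where
\[
t_0'=\max\{2,p\},\qquad t_j=\min\{2,p_j\}\quad(1\le j\le N).
\]
For $l\in\N_0$ let $Q_l=\Z^n\cap3^lQ$. Put $D_0=\{0\}$ and
$D_l=Q_l\setminus Q_{l-1}$ for $l\ge1$.

\begin{defn}\label{defB}
For a local space $Z$, the family $\calA(Z)$ of \emph{test functions}
on $\Z^n$ is defined as follows.
\begin{itemize}
\item For $1\le t\le2$, $\calA(L^t)$ consists of the functions
$|\widehat F|$, where $F$ is a trigonometric polynomial with
$\|F\|_{L^t(\T^n)}\le1$.
\item $\calA(h^1)$ consists of $\one_{D_0}$ and the finite sums
$\sum_{m\in\Z^n\setminus\{0\}}c_m\one_{3^lm+Q_l}$ with $l\in\N_0$,
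$c_m\ge0$, and $\sum_m c_m^2\le1$.
\item For $0<t<1$, $\calA(h^t)$ consists of the functions
$3^{ln(1/t-1)}\one_{D_l}$, $l\in\N_0$.
\end{itemize}
The class $\calB=\calB(Z_0,\dots,Z_N)$ is the set of weights $V$ with
\[
\|V\|_\calB=\sup\{\Lambda_V(A_0,\dots,A_N):
A_j\in\calA(Z_j),\ 0\le j\le N\}<\infty .
\]
\end{defn}

In this supremum, $\calA(L^2)$ can be replaced by the nonnegative part
of the unit ball of $\ell^2$, and $\calA(L^1)$ by the single function
$1$. So $\calB(L^2,L^2,L^2)$ is the class of \cite{KMT1}.
Here is our main theorem.

\begin{thm}\label{main}
Let $X_1,\dots,X_N,Y$ be any of the spaces above, and let $V$ be a
weight that is not identically zero. The following are equivalent.
\begin{enumerate}
\item $T_\sigma$ is bounded from $X_1\times\dots\times X_N$ to $Y$ for
every $\sigma\in S^{\widetilde V}_{0,0}$.
\item The same holds for every $\sigma\in S^{\widetilde V}_{0,0}$ that
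is independent of $x$.
\item $1/p\le1/p_1+\dots+1/p_N$ and $V\in\calB(Z_0,\dots,Z_N)$.
\end{enumerate}
\end{thm}

\begin{example}\label{examples}
Let $N=2$.

(1) If $p_1,p_2<1$ and $p\le2$, then $V\in\calB$ if and only if
\[
\sup_{k,l}\ 3^{kn(1/p_1-1)+ln(1/p_2-1)}
\bigg\|\sum_{\nu_1\in D_k,\ \nu_2\in D_l,\ \nu_1+\nu_2=\mu}
V(\nu_1,\nu_2)\bigg\|_{\ell^2_\mu}<\infty .
\]

(2) Let $1<p_1<2$, $p\le2$, and $E\subset\Z^n$. Then
$\one_{E\times\{0\}}\in\calB$ if and only if $E$ is a $\Lambda(p_1')$
set in the sense of Rudin \cite{Rudin}.

(3) Suppose no $Z_j$ is $L^1$, and put $\tau_j=\max\{1,t_j\}$. A weight
equal to $v_{k,l}$ on $D_k\times D_l$ belongs to $\calB$ if and only if
\begin{equation}\label{radial}
\sup_k\ 3^{kn(1/t_0+1/t_1-1)}
\big\|3^{ln/t_2}v_{k,l}\big\|_{\ell^{\tau_2'}(\{l:\,0\le l\le k\})}<\infty
\end{equation}
and the same condition holds with the two variables interchanged.
\end{example}

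For power weights, (3) gives back \eqref{critical}. In (2), an infinite
lacunary set is allowed and a half-space is not, whereas
\eqref{oldcondition} holds only for finite $E$. Hence, for these
exponents, $\calB$ cannot be described by bounding $\Lambda_V$ with
permutation invariant norms of the $A_j$. When $1<t_j<2$, our condition
still refers to Fourier coefficients of $L^{t_j}$ functions. By (2),
any more explicit description would have to contain a description of
the $\Lambda(p)$ sets.

Conditions on the size of $V$ alone can be determined explicitly. Let
\[
V^*(m)=\inf\{\lambda\ge0:\sharp\{V>\lambda\}<m\},\qquad m\in\N,
\]
be the decreasing rearrangement of $V$. For $p_1,\dots,p_N\ge1$,
define $q\in[1,\infty)$ by
\begin{equation}\label{defq}
\frac1q=\max\bigg\{\frac1{\sharp J-1}\bigg(\sum_{j\in J}\frac1{t_j}-1\bigg):
J\subset\{0,\dots,N\},\ \sharp J\ge2\bigg\}.
\end{equation}
We define $\|V\|_\calR$ in four cases.
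\begin{itemize}
\item[(a)] If all $t_j>1$ and $q\notin\{t_0,\dots,t_N\}$, then
$\|V\|_\calR=\sup_m m^{1/q}V^*(m)$.
\item[(b)] If all $t_j>1$ and $q\in\{t_0,\dots,t_N\}$, then
\[
\|V\|_\calR=\sup_{M\in\N}
\bigg(\sum_{m=M}^{M^2}m^{q'-2}V^*(m)^{q'}\bigg)^{1/q'}.
\]
\item[(c)] If exactly one $t_j$ is $1$, then
$\|V\|_\calR=(\sum_m m^{q'-2}V^*(m)^{q'})^{1/q'}$.
\item[(d)] If at least two $t_j$ are $1$, then $\|V\|_\calR=\sum_mV^*(m)$.
\end{itemize}
Cases (a), (c), (d) give the spaces $\ell^{q,\infty}$, $\ell^{q,q'}$,
$\ell^1$.

\begin{thm}\label{rearr}
Let $p_1,\dots,p_N\ge1$. For every weight $V$,
\[
\sup\{\|U\|_\calB:U\text{ a weight},\ U^*\le V^*\}\approx\|V\|_\calR .
\]
If $\|V\|_\calR=\infty$, there is a weight $U\notin\calB$ with
$U^*\le V^*$.
\end{thm}

If some $p_j<1$, no rearrangement invariant norm controls
$\|\cdot\|_\calB$, because $\|\one_{\{\bnu\}}\|_\calB$ is unbounded in
$\bnu$. For $N=2$, the number $q$ appears in
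\cite[Proposition 1.5]{KMT3}, where $\ell^q$ is shown to suffice, and
$\ell^{q,\infty}$ in a part of the range. When all $t_j=2$, the
sufficiency of $\ell^{q,\infty}$ is in \cite{KMT1,KMT2}. The optimality
of weak $L^4$ for $L^2\times L^2\to L^1$ is due to Slav\'ikov\'a
\cite{Sla}. To see what is gained, take $N=2$, $1<p_1,p_2<2$, and
$p\le2$. If $1/p_1+1/p_2>3/2$, we obtain $\ell^{q,\infty}$ in place of
$\ell^q$. If $1/p_1+1/p_2=3/2$, the optimal condition is
$\sup_M\sum_{m=M}^{M^2}V^*(m)^2<\infty$, which lies strictly between
$\ell^2$ and $\ell^{2,\infty}$.

Our third result, Theorem \ref{smooth}, finds all Besov smoothness
orders for which the estimate behind Theorem \ref{main} holds. It
contains \cite[Theorem 4.5]{KMT1}. If $1/p=\sum_j1/p_j$ and $Y\ne bmo$,
the orders are $\min\{n/2,n/p\}$ in $x$ and $\max\{n/2,n/p_j\}$ in
$\xi_j$. These are the orders that Kato \cite{Kato} obtained for power
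weights, so general weights require no extra smoothness.

Several ideas come from earlier work. The reduction to symbols with
compact spectrum is due to Boulkhemair \cite{Bou}, and the compact
support of the resulting kernel is also used in \cite{Kato}. The
necessity proofs adapt constructions of \cite{MT,KMT1}. The relation
between a single bilinear lattice bump multiplier and its periodic
counterpart is studied in \cite{KMT5}. The family $\calA(h^1)$ is
modeled on C.~Fefferman's description of the multipliers from $H^1$ to
$\ell^1$ (see Sledd--Stegenga \cite{SS}), and $\calA(h^t)$ on the
coefficient theorems for $H^t$ of the disc \cite{DS,JP}. The use of
Paley's inequality to get weak type conditions on multipliers goes
back to H\"ormander \cite{Hor}.

Section \ref{secPre} collects the known facts that we use. Section
\ref{secB} studies the class $\calB$, and proves Example \ref{examples}
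and the upper bound in Theorem \ref{rearr}. Section \ref{secMain}
contains the operator estimates and the proof of Theorem \ref{main}.
Section \ref{secSharp} completes the proofs of Theorems \ref{rearr}
and \ref{smooth}.

\section{Preliminaries}\label{secPre}

\subsection{Basic notations}

Unless the context shows otherwise, constants in $\lesssim$ and
$\approx$ depend only on $n$, $N$, the exponents, and fixed auxiliary
functions. We write $\langle x\rangle=(1+|x|^2)^{1/2}$,
$s_+=\max\{s,0\}$, $\widehat f(\xi)=\calF f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
and $\check f=\calF^{-1}f$. The torus $\T^n=\R^n/2\pi\Z^n$ has total
measure $1$. For a function $F$ on $\T^n$, $\widehat F$ denotes its
Fourier coefficients. We put
\[
\beta=3^n,\qquad\text{so that}\quad\sharp Q_l=\beta^l,\quad
\sharp D_l\approx\beta^l .
\]
For $\bnu\in(\Z^n)^N$ we always write $\nu_0=\nu_1+\dots+\nu_N$. Any $N$
of the vectors $\nu_0,\dots,\nu_N$ can be chosen freely, and they
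determine the remaining one.

We fix three nonnegative functions in $C_0^\infty(\R^n)$. The function
$\varphi$ is even, $\varphi(0)>0$, and $\supp\varphi\subset(N+1)^{-1}Q$.
The function $\widetilde\varphi$ equals $1$ on $\frac12Q$ and is
supported in $\frac34Q$. The function $\kappa$ equals $1$ on $Q$ and is
supported in $\frac32Q$.

\subsection{Local Hardy spaces, $bmo$, and amalgam spaces}

Let $\Phi\in\calS$ have integral $1$, and put
$\Phi_s=s^{-n}\Phi(\cdot/s)$. Then
$\|f\|_{h^t}=\|\sup_{0<s<1}|\Phi_s*f|\|_{L^t}$, and $\|f\|_{H^t}$ is the
same expression with the supremum over all $s>0$. The space $bmo$ is
the dual of $h^1$. Its elements satisfy
$\sup_\mu\|f\|_{L^2(\mu+Q)}\lesssim\|f\|_{bmo}\lesssim\|f\|_{L^\infty}$.

Let $0<t\le1$ and $\gamma=n/t-n$. An \emph{atom} is a function $b$
supported in a cube of side $\ell\le1$, with $|b|\le\ell^{-n/t}$, whose
moments of order at most $[\gamma]$ vanish if $\ell<1$. Atoms form a
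bounded set in $h^t$, and every $f\in h^t$ can be written as
\begin{equation}\label{atomic}
f=\sum_i\lambda_ib_i,\qquad\sum_i|\lambda_i|^t\lesssim\|f\|_{h^t}^t,
\end{equation}
with atoms $b_i$. This is Goldberg's decomposition \cite{Gol}, with the
large atoms cut into unit cubes. There is $K=K(n,t)$ such that
\begin{equation}\label{mult}
\|\theta f\|_{h^t}\lesssim
\max_{|\alpha|\le K}\|\partial^\alpha\theta\|_{L^\infty}\,\|f\|_{h^t}
\end{equation}
(see \cite{Gol} or \cite[Section 2.8.2]{Tri}). We also use the molecular
estimate of \cite{CW}:
\begin{equation}\label{molecule}
\|u\|_{H^1}\lesssim\|\langle x\rangle^nu\|_{L^2}\quad\text{if}\quad
\int u=0 .
\end{equation}

The quasi-norm of $(L^2,\ell^p)$ is
$\|\,\|f\|_{L^2(\mu+Q)}\|_{\ell^p_\mu(\Z^n)}$. For $0<p\le2$ and bounded
$f$ we have $\|f\|_{L^p}\lesssim\|f\|_{h^p}\lesssim\|f\|_{(L^2,\ell^p)}$;
see \cite[Section 2.3]{KMT2}.

\begin{lem}\label{local}
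Let $X$ be a domain space with exponent $p$, and let $Z$ be its local
space, with exponent $t=\min\{2,p\}$. Let $\phi\in\calS$,
$p\le r\le\infty$, and let $\Gamma$ be $\Z^n$ or $2\pi\Z^n$. Then, for
$R\ge1$,
\[
\Big\|\,\big\|\phi\big((\cdot-\mu)/R\big)f\big\|_Z\Big\|_{\ell^r_\mu(\Gamma)}
\lesssim R^{n/t-n/p+n/r}\|f\|_X .
\]
\end{lem}

\begin{proof}
By H\"older's inequality it is enough to treat $r=p$ and $r=\infty$.
Put $\phi_\mu=\phi((\cdot-\mu)/R)$ and
$w_\mu=\langle(\cdot-\mu)/R\rangle^{-n-1}$. Then $w_\mu\le1$ and
$\sum_\mu w_\mu\lesssim R^n$. If $X=L^p$ with $p<\infty$, the claim
follows from
$\|\phi_\mu f\|_{L^t}\lesssim R^{n/t-n/p}(\int w_\mu|f|^p)^{1/p}$.
If $p=\infty$, it follows from the bound on the $L^2$ norms of $f$ over
unit cubes. Let $X=h^t$. For an atom $b$ whose cube has center $y$, we
multiply $\phi_\mu$ by a fixed cutoff centered at $y$, and \eqref{mult}
gives $\|\phi_\mu b\|_{h^t}^t\lesssim w_\mu(y)$. Hence
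$\|\phi_\mu f\|_{h^t}^t\lesssim\sum_i|\lambda_i|^tw_\mu(y_i)$ by
\eqref{atomic}, and the claim follows again.
\end{proof}

\subsection{Fourier coefficients}

Paley's inequality \cite[Chapter XII, \S5]{Zyg} states that, for
$1<t\le2$ and $A=|\widehat F|$ with $F\in L^t(\T^d)$, one has
$\sum_mm^{t-2}A^*(m)^t\lesssim\|F\|_{L^t}^t$. Equivalently,
\begin{equation}\label{paley}
\big\|\beta^{k/t'}A^*(\beta^k)\big\|_{\ell^t_k(\N_0)}\lesssim\|F\|_{L^t(\T^d)}.
\end{equation}

The theorem of de Leeuw--Kahane--Katznelson \cite{LKK} states that for
each nonnegative $A\in\ell^2(\Z^n)$ there is $F$ with
\begin{equation}\label{lkk}
|\widehat F|\ge A,\qquad\|F\|_{L^\infty(\T^n)}\lesssim\|A\|_{\ell^2}.
\end{equation}
See Nazarov \cite{Naz} for uniformly bounded orthonormal systems, which
cover every $n$. If $A$ has finite support, we may take $F$ to be a
trigonometric polynomial, by passing to twice a Fej\'er mean.

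\section{Class $\calB$}\label{secB}

\subsection{Test functions and Fourier transforms}

Let $Z$ be a local space with exponent $t$. For $B\ge0$ on $\Z^n$, put
\[
\|B\|_{[Z]}=\sup\Big\{\sum_\nu a(\nu)B(\nu):\ a\ge0,\
\sum_\nu a(\nu)A(\nu)\le1\text{ for all }A\in\calA(Z)\Big\}.
\]
This functional is monotone and positively homogeneous. It respects
increasing limits, and it satisfies the triangle inequality for sums
and integrals, even when $t<1$. It is at most $1$ on $\calA(Z)$.
Fej\'er means show that $\|\,|\widehat F|\,\|_{[L^t]}\le\|F\|_{L^t(\T^n)}$
for all $F\in L^t(\T^n)$. In particular, $\|B\|_{[L^2]}\le\|B\|_{\ell^2}$.
Since $\Lambda_V$ has the form $\sum aA_j$ in each variable, we can
replace the test functions by general ones, one at a time, and get
\begin{equation}\label{extend}
\Lambda_V(B_0,\dots,B_N)\le\|V\|_\calB\prod_{j=0}^N\|B_j\|_{[Z_j]} .
\end{equation}

For $f\in\calS$ put $[f](\nu)=\|\widehat f\|_{L^2(\nu+Q)}$. The next two
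propositions show that the test functions describe the size of $[f]$
without loss.

\begin{prop}\label{upper}
For $f\in\calS$ we have $\|[f]\|_{[Z]}\lesssim\|f\|_Z$. If $Z=h^t$, this
also holds with $[f](\nu)$ replaced by $\sup_{\nu+Q}|\widehat f|$.
\end{prop}

\begin{proof}
Let $Z=L^t$. By Poisson's formula,
\[
F(x,\eta):=\sum_\nu\widehat f(\nu+\eta)e^{i\nu\cdot x}
=(2\pi)^n\sum_{k\in\Z^n}f(x+2\pi k)e^{-i\eta\cdot(x+2\pi k)} .
\]
Take an orthonormal basis $\{e_m\}$ of $L^2(Q)$ and put
$F_m(x)=\int_QF(x,\eta)\overline{e_m(\eta)}\,d\eta$. Then
$[f]^2=\sum_m|\widehat{F_m}|^2$. Since $t\le2$,
\[
\Big(\sum_m|F_m(x)|^2\Big)^{1/2}=\|F(x,\cdot)\|_{L^2(Q)}
=(2\pi)^n\|f(x+2\pi k)\|_{\ell^2_k}\le(2\pi)^n\|f(x+2\pi k)\|_{\ell^t_k}.
\]
Let $\epsilon_m$ be independent random signs. For sums over finitely
many $m$, Khintchine's inequality and the triangle inequality give
\begin{align*}
\Big\|\Big(\sum_m|\widehat{F_m}|^2\Big)^{1/2}\Big\|_{[Z]}
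&\lesssim\mathbb E\,\Big\|\,\Big|\sum_m\epsilon_m\widehat{F_m}\Big|\,\Big\|_{[Z]}
\le\mathbb E\,\Big\|\sum_m\epsilon_mF_m\Big\|_{L^t(\T^n)}\\
&\le\Big\|\Big(\sum_m|F_m|^2\Big)^{1/2}\Big\|_{L^t(\T^n)}
\lesssim\|f\|_{L^t(\R^n)} .
\end{align*}
An increasing limit finishes this case.

Let $Z=h^t$. Consider an atom $b$ with side $\ell$, which we may center
at $0$. Choose $R=3^k$ with $R\le1/\ell<3R$, and put $M=[\gamma]+1>\gamma$.
The size and moment conditions give
\begin{equation}\label{atomFT}
|\widehat b(\xi)|\lesssim R^\gamma\min\{1,\langle\xi\rangle/R\}^M
\le\langle\xi\rangle^\gamma .
\end{equation}
So the Fourier transform of the series \eqref{atomic} converges
pointwise to $\widehat f$. Since $\sum_i|\lambda_i|\lesssim\|f\|_{h^t}$,
it suffices to prove $\|B\|_{[Z]}\lesssim1$ for
$B(\nu)=\sup_{\nu+Q}|\widehat b|$. By Definition \ref{defB},
\begin{equation}\label{annulus}
\|\one_{D_l}\|_{[h^t]}\lesssim3^{-l\gamma},\qquad0<t\le1 .
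\end{equation}
Together with \eqref{atomFT}, this gives
$\|B\one_{D_l}\|_{[Z]}\lesssim3^{(k-l)\gamma}\min\{1,3^{(l-k)M}\}$.
If $t<1$, the sum over all $l$ is bounded. If $t=1$, the sum over
$l\le k$ is bounded. Outside $Q_k$ we then use
$B\le\sum_{m\ne0}c_m\one_{Rm+Q_k}$, where
$c_m=\sup_{m+Q}|\widehat b(R\,\cdot)|$. Sobolev's inequality on unit
cubes yields
\[
\sum_mc_m^2\lesssim\sum_{|\alpha|\le n}
\big\|\partial^\alpha[\widehat b(R\,\cdot)]\big\|_{L^2}^2
\lesssim R^{-n}\|b\|_{L^2}^2\lesssim1 ,
\]
which completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $X$ be a domain space with local space $Z$. For each
$A\in\calA(Z)$ there is a trigonometric polynomial $F$ such that
$|\widehat F|\ge A$ and $\|\check\varphi F\|_X\lesssim1$.
\end{prop}

\begin{proof}
We have $\|\check\varphi F\|_{L^p(\R^n)}\lesssim\|F\|_{L^p(\T^n)}$. This
proves the claim for $X=L^p$ with $p\le2$. With \eqref{lkk}, it also
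proves it for $X=L^p$ with $p>2$ and for $X=bmo$.

Let $X=h^t$. If $A=\one_{D_0}$, take $F=1$. Otherwise
$A=R^\gamma\sum_{m\ne0}c_m\one_{Rm+Q_l}$ with $R=3^l$. Here
$\|c\|_{\ell^2}\le1$ if $t=1$, and $c=3^\gamma\one_{D_1}$ if $t<1$. Put
$u(x)=\check\kappa(x)\sum_mc_me^{im\cdot x}$. Then
$\widehat u=\sum_mc_m\kappa(\cdot-m)$ vanishes near $0$, and
$\|u\|_{H^t}\lesssim1$. For $t=1$ this follows from \eqref{molecule}.
For $t<1$, $u$ is a fixed Schwartz function whose moments all vanish.
Let $u_R=R^{n/t}u(R\,\cdot)$ and
\[
F(x)=\sum_\nu\widehat{u_R}(\nu)e^{i\nu\cdot x}
=(2\pi)^n\sum_{k\in\Z^n}u_R(x+2\pi k).
\]
Then $\widehat F(\nu)=R^\gamma\widehat u(\nu/R)\ge A(\nu)$. By Lemma
\ref{local},
\[
\|\check\varphi F\|_{h^t}^t\lesssim
\sum_k\|\check\varphi(\cdot-2\pi k)u_R\|_{h^t}^t
\lesssim\|u_R\|_{H^t}^t=\|u\|_{H^t}^t\lesssim1 .\qedhere
\]
\end{proof}

\begin{cor}\label{smear}
If $L$ is large enough, the weight
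$V_L=\sum_{\bmu\in(\Z^n)^N}\langle\bmu\rangle^{-L}V(\cdot-\bmu)$
satisfies $\|V_L\|_\calB\lesssim\|V\|_\calB$.
\end{cor}

\begin{proof}
Let $A\in\calA(Z)$, and take $F$ from Proposition \ref{lower} with
$X=Z$. For $\mu\in\Z^n$ we have
$A(\cdot+\mu)\lesssim[e^{-i\mu\cdot x}\check\varphi F]$. Proposition
\ref{upper} and \eqref{mult} give
$\|A(\cdot+\mu)\|_{[Z]}\lesssim\langle\mu\rangle^K$ for some $K$. By
\eqref{extend}, $\|V(\cdot-\bmu)\|_\calB$ is at most a constant times a
fixed power of $\langle\bmu\rangle$ times $\|V\|_\calB$. Now sum over
$\bmu$.
\end{proof}

\subsection{Radial test functions}

\begin{lem}\label{dyadic}
Let $Z$ be a local space with exponent $t$, and put $\tau=\max\{1,t\}$.
\begin{enumerate}
\item For a finitely supported sequence $b\ge0$,
\[
\Big\|\sum_lb(l)\beta^{l(1/t-1)}\one_{D_l}\Big\|_{[Z]}\lesssim\|b\|_{\ell^\tau}.
\]
If $Z=L^t$, the same holds with $Q_l$ in place of $D_l$.
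\item Every $A\in\calA(Z)$ satisfies
$\|A\|_{\ell^2(Q_l)}\lesssim\beta^{l(1/t-1/2)}$. If $Z\ne L^1$, then also
\[
\big\|\beta^{l(1/2-1/t)}\|A\|_{\ell^2(D_l)}\big\|_{\ell^\tau_l}\lesssim1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $Z=h^t$, use \eqref{annulus}. For $Z=L^t$, put
$K_l(x)=\sum_\nu\kappa(3^{-l}\nu)e^{i\nu\cdot x}$ and
$F=\sum_lb(l)\beta^{l(1/t-1)}K_l$. Then $\widehat{K_l}\ge\one_{Q_l}$.
Poisson's formula gives $|K_l(x)|\lesssim\beta^l\langle3^lx\rangle^{-n-1}$
on $[-\pi,\pi]^n$. Hence, for $|x|\approx3^{-m}$,
\[
|F(x)|\lesssim\beta^{m/t}\sum_lb(l)3^{-|l-m|/2}.
\]
Integration and Young's inequality give $\|F\|_{L^t}\lesssim\|b\|_{\ell^t}$.

(2) This is clear for $L^2$, and for $L^1$ because $A\le1$. If $Z=h^t$,
there is $k$ such that $A=0$ on $Q_l$ for $l<k$ and
$\|A\|_{\ell^2}\le\beta^{k(1/t-1/2)}$, which gives both claims. If
$1<t<2$, put $a(k)=\beta^{k/t'}A^*(\beta^k)$. Then
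\[
\beta^{l(1/2-1/t)}\|A\|_{\ell^2(Q_l)}
\lesssim\sum_{k\le l}\beta^{-(l-k)(1/t-1/2)}a(k),
\]
and we apply \eqref{paley}.
\end{proof}

\begin{proof}[Proof of Example \ref{examples}]
Assertion (1) is Definition \ref{defB}. In (2), $\|V\|_\calB$ is the
best constant in $\|\widehat F\|_{\ell^2(E)}\le C\|F\|_{L^{p_1}}$, and
this inequality is the dual form of the $\Lambda(p_1')$ property.

For (3), by symmetry we may assume $v_{k,l}=0$ for $l>k$. Put
$a_j(k)=\beta^{k(1/2-1/t_j)}\|A_j\|_{\ell^2(D_k)}$ and $a_j(-1)=0$.
These sequences are bounded in $\ell^{\tau_j}\subset\ell^2$. The part of
$\Lambda_V$ coming from $D_k\times D_l$ is at most
\[
v_{k,l}\,\|A_0\|_{\ell^2(D_k+D_l)}\,\beta^{k(1/t_1-1/2)}a_1(k)\,
\beta^{l/t_2}a_2(l).
\]
We have $D_k+D_l\subset D_{k-1}\cup D_k\cup D_{k+1}$ for $l\le k-2$, and
$D_k+D_l\subset Q_{k+1}$ for $l=k-1,k$. So \eqref{radial} and H\"older's
inequality in $l$ imply
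\[
\Lambda_V(A_0,A_1,A_2)\lesssim
\sum_ka_1(k)\sum_{|m-k|\le1}\big(a_0(m)+a_2(m)\big)\lesssim1 .
\]
Conversely, apply \eqref{extend} and Lemma \ref{dyadic} (1) to
\[
B_0=\beta^{k(1/t_0-1)}\one_{D_k\cup D_{k+1}},\quad
B_1=\beta^{k(1/t_1-1)}\one_{D_k},\quad
B_2=\sum_{l\le k}b(l)\beta^{l(1/t_2-1)}\one_{D_l}.
\]
For each $\nu_2\in Q_k$, at least $\beta^k/3$ points $\nu_1\in D_k$
satisfy $\nu_1+\nu_2\in D_k\cup D_{k+1}$. Taking the supremum over
$\|b\|_{\ell^{\tau_2}}\le1$, we obtain \eqref{radial}.
\end{proof}

\subsection{Rearrangement invariant classes}\label{subRearr}

Assume all $t_j\ge1$, and put
\[
u_j=1/t_j',\qquad w=1/q',\qquad v(h)=\beta^{h/q}V^*(\beta^h)\quad(h\in\N_0).
\]
Since $V^*$ is decreasing, $\|V\|_\calR$ is comparable, in cases (a),
(b), (c), (d) respectively, to
\[
\|v\|_{\ell^\infty},\qquad
\|v\|_*:=\sup_{H\in\N_0}\|v\|_{\ell^{q'}([H,2H])},\qquad
\|v\|_{\ell^{q'}},\qquad\|v\|_{\ell^1}.
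\]
Formula \eqref{defq} says that $w$ is the minimum of
$(\sharp J-1)^{-1}\sum_{j\in J}u_j$ over $\sharp J\ge2$. If $t_i=1$, it
follows that $q=\min_{j\ne i}t_j$. In general,
$\sum_{j\in J}(w-u_j)\le w$ whenever $\sharp J\ge2$, with equality for
some $J$. Thus $\sum_j(w-u_j)_+\ge w$. If all $t_j>1$, then $w>0$ and
each term of the last sum is less than $w$. Hence, in cases (a) and (b),
\begin{equation}\label{setJ}
J:=\{j:t_j<q\}\quad\text{satisfies}\quad\sharp J\ge2,\qquad
\sum_{j\in J}(w-u_j)=w .
\end{equation}

\begin{prop}\label{rearrupper}
We have $\|V\|_\calB\lesssim\|V\|_\calR$.
\end{prop}

\begin{proof}
Let $A_j\in\calA(Z_j)$. All $A_j$ are at most $1$, which proves case (d).
In case (c), let $t_i=1$. The tensor product $B=\bigotimes_{j\ne i}A_j$
has the form $|\widehat F|$ with $\|F\|_{L^q(\T^{nN})}\le1$. So, by
\eqref{paley},
\[
\Lambda_V(A_0,\dots,A_N)\le\sum_mV^*(m)B^*(m)
\lesssim\sum_hv(h)\beta^{h/q'}B^*(\beta^h)\lesssim\|v\|_{\ell^{q'}} .
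\]

We turn to (a) and (b). If $\sharp S\lesssim\beta^h$, then
\begin{equation}\label{sumV}
\sum_{\bnu\in S}V(\bnu)\lesssim\beta^{hw}\bar v(h),\qquad
\bar v(h):=\sum_{m\le h}\beta^{-(h-m)w}v(m).
\end{equation}
We have $\|\bar v\|_{\ell^\infty}\lesssim\|v\|_{\ell^\infty}$. Also
$\|\bar v\|_*\lesssim\|v\|_*$, because a shift by $m$ to the right
increases $\|\cdot\|_*$ by a factor of at most $1+m$.

List the support of $A_j$ in decreasing order of the values. Let
$E_j(k)$ be the set of points whose rank lies in $[\beta^k,\beta^{k+1})$.
By \eqref{paley}, $A_j\le a_j(k)\beta^{-ku_j}$ on $E_j(k)$, where
$\|a_j\|_{\ell^2}\le\|a_j\|_{\ell^{t_j}}\lesssim1$. Split $\Lambda_V$
according to the indices $k_0,\dots,k_N$ with $\nu_j\in E_j(k_j)$. It
suffices to fix $i$ and bound the part where $k:=k_i$ is the largest
of these indices.

Put $I=J\cup\{i\}$ and fix $k_j$ for $j\in I$. The point
$(\nu_j)_{j\notin I}$ then ranges over a set $G$ with
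$\sharp G\le\beta^{N(k+1)}$. Let $t=\min_{j\notin I}t_j$, so that
$t\ge q$. We apply \eqref{paley} to $B=\bigotimes_{j\notin I}A_j$, and
rank the points of $G$ by the values of $B$. This splits $G$ into sets
$G(l)$, $0\le l\le N(k+1)$, with
\[
\sharp G(l)\lesssim\beta^l,\qquad B\le b(l)\beta^{-l/t'}\text{ on }G(l),
\qquad\|b\|_{\ell^t}\lesssim1 .
\]
(If $I$ contains every index, there is only the term $l=0$, with
$b(0)=1$.) Put $h=\sum_{j\in I\setminus\{i\}}k_j$. Since $\nu_i$ is
determined by the other vectors, the number of $\bnu$ corresponding to
$G(l)$ is $\lesssim\beta^{h+l}$. By \eqref{sumV}, the contribution of
the fixed indices $(k_j)_{j\in I}$ is at most a constant times
\begin{equation}\label{piece}
\beta^{hw-\sum_{j\in I}k_ju_j}\Big(\prod_{j\in I}a_j(k_j)\Big)
\sum_{l=0}^{N(k+1)}b(l)\beta^{l(w-1/t')}\bar v(h+l).
\end{equation}

Let $\Theta=\sum_{j\in J}(k-k_j)$ and $2\delta=\min_{j\in J}(w-u_j)>0$.
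By \eqref{setJ},
\[
hw-\sum_{j\in I}k_ju_j=\sum_{j\in I}(w-u_j)k_j-wk
\le-\sum_{j\in J}(w-u_j)(k-k_j)\le-2\delta\Theta .
\]
In case (a) we have $1/t'>w$, so the sum over $l$ in \eqref{piece} is
$\lesssim\|v\|_{\ell^\infty}$. In case (b), the sequence
$b(l)\beta^{l(w-1/t')}$ is bounded in $\ell^q$, whether $t=q$ or $t>q$.
Since $J\setminus\{i\}\ne\emptyset$, we have $k\le h+\Theta$. Hence the
integers in $[h,h+N(k+1)]$ are covered by $O(1+\Theta)$ intervals of the
form $[H,2H]$, and the sum over $l$ is $\lesssim(1+\Theta)\|v\|_*$.

In both cases, \eqref{piece} is
$\lesssim\|V\|_\calR\,\beta^{-\delta\Theta}\prod_{j\in J}a_j(k_j)$. The
sum over $(k_j)_{j\in I}$ is therefore at most a constant times
\[
\|V\|_\calR\sum_k\prod_{j\in J}
\Big(\sum_{m\le k}\beta^{-\delta(k-m)}a_j(m)\Big).
\]
Each factor is bounded in $\ell^2_k$, and there are at least two
factors. So the last expression is $\lesssim\|V\|_\calR$.
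\end{proof}

\section{Main results}\label{secMain}

\subsection{Key proposition}

Put $p_*=2$ if $p\le2$ and $p_*=\infty$ if $p>2$. We measure the size
of a bounded symbol by the weight
\[
[\sigma](\bnu)=\sup_{m\in\Z^n}
\Big\|\,\|\sigma(x,\bxi)\|_{L^2_{\bxi}(\bnu+Q^N)}\Big\|_{L^{p_*}_x(m+Q)} .
\]

\begin{prop}\label{key}
Let $p_j\le r_j\le\infty$ and $\sum_{j=1}^N1/r_j=1/p$. Let $\sigma$ be
bounded and continuous, with
$\supp\calF\sigma\subset\prod_{j=0}^N[-R_j,R_j]^n$ and $R_j\ge1$. Then
\[
\|T_\sigma\|\lesssim C(R_0)\,\|[\sigma]\|_\calB
\prod_{j=1}^NR_j^{n/t_j-n/p_j+n/r_j},
\]
where $C(R_0)=R_0^{n/t_0'}$ if $Y\ne bmo$, and $C(R_0)=\log(2R_0)$ if
$Y=bmo$.
\end{prop}

\begin{proof}
Let $\mu\in\Z^n$, and let $g$ be smooth and supported in $\mu+[-1,1]^n$.
We first prove, uniformly in $\mu$, that
\begin{equation}\label{step1}
\Big|\int T_\sigma(\bff)\,\overline g\,dx\Big|\lesssim
C(R_0)\|[\sigma]\|_\calB\|g\|_{Z_0}\prod_{j=1}^N\|f_j\|_{Z_j}.
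\end{equation}
Write $R=R_0$ and $t=t_0$. Take $\theta\in\calS$ with $\widehat\theta=1$
on $[-N-1,N+1]^n$, and put $g_\nu=\widehat\theta((D-\nu)/R)g$. For
$\bxi\in\bnu+Q^N$, the function
$x\mapsto e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\bxi)$ has its spectrum
in $\nu_0+[-R-N/2,R+N/2]^n$. So its integrals against $\overline g$ and
against $\overline{g_{\nu_0}}$ agree. We make this replacement on each
cube $\bnu+Q^N$. The Cauchy--Schwarz inequality in $\bxi$ and H\"older's
inequality in $x$ then give
\begin{align*}
\Big|\int T_\sigma(\bff)\,\overline g\,dx\Big|
&\le\sum_{\bnu}\Big(\prod_{j=1}^N[f_j](\nu_j)\Big)
\int\|\sigma(x,\cdot)\|_{L^2(\bnu+Q^N)}|g_{\nu_0}(x)|\,dx\\
&\le\Lambda_{[\sigma]}(G,[f_1],\dots,[f_N]),
\qquad G(\nu):=\sum_{m\in\Z^n}\|g_\nu\|_{L^{p_*'}(m+Q)} .
\end{align*}
By \eqref{extend} and Proposition \ref{upper}, \eqref{step1} will follow
from
\begin{equation}\label{Gbound}
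\|G\|_{[Z_0]}\lesssim C(R)\|g\|_{Z_0}.
\end{equation}

To prove this, observe that
\[
|g_\nu(x)|=|\widehat{g^x}(\nu)|,\qquad g^x(y):=R^n\theta(R(x-y))g(y).
\]
The function $g^x$ is supported in a cube of side $2$. Hence the numbers
$\widehat{g^x}(\nu)$ are the Fourier coefficients of a function on
$\T^n$ whose $L^t$ norm is a constant times $\|g^x\|_{L^t(\R^n)}$. If
$Z_0=L^t$, we obtain
\[
\|G\|_{[Z_0]}\lesssim\sum_m\Big(\int_{m+Q}\|g^x\|_{L^t}^t\,dx\Big)^{1/t}.
\]
Indeed, if $p\le2$, then $t=p_*'=2$ and we use Parseval's identity. If
$p>2$, then $p_*'=1$, and we use the triangle inequality for the
integral in $x$, followed by H\"older's inequality. By Fubini's theorem
and the decay of $\theta$, the $m$th term is
$\lesssim R^{n/t'}\langle m-\mu\rangle^{-n-1}\|g\|_{L^t}$. This proves
\eqref{Gbound} for $Z_0=L^t$.

If $Z_0=h^1$, the second assertion of Proposition \ref{upper} gives
$\|G\|_{[h^1]}\lesssim\int\|g^x\|_{h^1}\,dx$. Put
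$\delta f=R^{-n}f(\cdot/R)$, so that
$\|\delta f\|_{h^1}=\|\sup_{0<s<1/R}|\Phi_s*f|\|_{L^1}$. Since
$\|\sup_{1/R\le s\le1}|\Phi_s|\|_{L^1}\lesssim\log(2R)$ and
$\|f\|_{L^1}\le\|\delta f\|_{h^1}$, we have
\[
\|\delta f\|_{h^1}\le\|f\|_{h^1}\lesssim\log(2R)\|\delta f\|_{h^1}.
\]
Lemma \ref{local}, applied to the translates of $\delta g$, gives
\[
\int\|\delta(g^x)\|_{h^1}\,dx=\int\|\theta(z-\cdot)\,\delta g\|_{h^1}\,dz
\lesssim\|\delta g\|_{h^1}.
\]
These estimates prove \eqref{Gbound} for $Z_0=h^1$, and so \eqref{step1}
holds.

We now localize the $f_j$. The value $T_\sigma(\bff)(x)$ is a constant
times the pairing of $\prod_jf_j(x+z_j)$ with the Fourier transform of
$\sigma(x,\cdot)$, which is supported in $\prod_{j\ge1}[-R_j,R_j]^n$.
Take $\phi\in C_0^\infty$ equal to $1$ on $[-3,3]^n$. Then
$T_\sigma(\bff)$ does not change on $\mu+[-1,1]^n$ when each $f_j$ is
replaced by $\phi((\cdot-\mu)/R_j)f_j$. So \eqref{step1} improves to
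\begin{equation}\label{step2}
\Big|\int T_\sigma(\bff)\,\overline g\,dx\Big|\lesssim c_\mu\|g\|_{Z_0},
\qquad c_\mu:=C(R_0)\|[\sigma]\|_\calB
\prod_{j=1}^N\big\|\phi\big((\cdot-\mu)/R_j\big)f_j\big\|_{Z_j}.
\end{equation}
By H\"older's inequality and Lemma \ref{local},
\[
\|c_\mu\|_{\ell^p_\mu}\lesssim C(R_0)\|[\sigma]\|_\calB
\prod_{j=1}^NR_j^{n/t_j-n/p_j+n/r_j}\|f_j\|_{X_j}.
\]

It remains to see that $\|T_\sigma(\bff)\|_Y\lesssim\|c_\mu\|_{\ell^p}$.
If $Y\ne bmo$, then \eqref{step2} and duality give
$\|T_\sigma(\bff)\|_{L^{\max\{2,p\}}(\mu+Q)}\lesssim c_\mu$. This bounds
the $L^p$ norm for $p>2$. For $p\le2$ it bounds the $(L^2,\ell^p)$
quasi-norm, which controls the other targets. If $Y=bmo$, take a
partition of unity $\{\chi(\cdot-\mu)\}$ with $\chi$ smooth and supported
in $[-1,1]^n$. For any $g\in C_0^\infty$, Lemma \ref{local} gives
$\sum_\mu\|\chi(\cdot-\mu)g\|_{h^1}\lesssim\|g\|_{h^1}$. We sum
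\eqref{step2} over $\mu$ and use the duality of $h^1$ and $bmo$.
\end{proof}

\subsection{A theorem for symbols with limited smoothness}

Take $\psi_0\in C_0^\infty(\R^n)$ equal to $1$ for $|\zeta|\le1$ and to
$0$ for $|\zeta|\ge2$. Put $\psi=\psi_0-\psi_0(2\,\cdot)$, and
$\psi_k=\psi(2^{-k}\cdot)$ for $k\ge1$.

\begin{defn}
For $\bk\in\N_0^{N+1}$ let
$\Delta_{\bk}=\psi_{k_0}(D_x)\psi_{k_1}(D_{\xi_1})\cdots\psi_{k_N}(D_{\xi_N})$.
For $\bs=(s_0,\dots,s_N)\in[0,\infty)^{N+1}$ and a bounded symbol
$\sigma$, put
\[
\|\sigma\|_{\bs}=\bigg(\sum_{\bk}
\big(2^{\bs\cdot\bk}\,\|[\Delta_{\bk}\sigma]\|_\calB\big)^\rho\bigg)^{1/\rho},
\qquad\rho=\min\{1,p\}.
\]
\end{defn}

No weight is fixed in advance here. If
$[\Delta_{\bk}\sigma]\le c_{\bk}V$ for one weight $V\in\calB$, then
$\|\sigma\|_{\bs}\le\|V\|_\calB\|2^{\bs\cdot\bk}c_{\bk}\|_{\ell^\rho}$.
In particular, the Besov type norm of \cite[Definition 4.4]{KMT1}
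controls $\|\sigma\|_{\bs}$ in the setting of \cite[Theorem 4.5]{KMT1}.

\begin{thm}\label{smooth}
The estimate $\|T_\sigma\|\lesssim\|\sigma\|_{\bs}$, from
$X_1\times\dots\times X_N$ to $Y$, holds for all bounded symbols if and
only if the following three conditions are satisfied:
\begin{align}
&s_0\ge\min\{n/2,n/p\},\quad\text{and $s_0>0$ if $Y=bmo$};\label{s0}\\
&s_j\ge n/t_j-n/p_j,\quad1\le j\le N;\label{sj}\\
&\sum_{j=1}^N(n/t_j-s_j)_+\le\sum_{j=1}^Nn/p_j-n/p .\label{ssum}
\end{align}
\end{thm}

\begin{proof}[Proof of the sufficiency]
Put $\lambda_j=n/p_j-(n/t_j-s_j)_+$. By \eqref{sj} and \eqref{ssum},
$\lambda_j\ge0$ and $\sum_j\lambda_j\ge n/p$. Choose $r_j$ with
$0\le n/r_j\le\lambda_j$ and $\sum_j1/r_j=1/p$. Then $r_j\ge p_j$ and
$n/t_j-n/p_j+n/r_j\le s_j$. Proposition \ref{key} with $R_j=2^{k_j+1}$
gives
\[
\|T_{\Delta_{\bk}\sigma}\|\lesssim
2^{\bs\cdot\bk}\|[\Delta_{\bk}\sigma]\|_\calB .
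\]
We may assume $Y=(L^2,\ell^p)$ if $p\le2$. Then $Y$ is complete, it
embeds in $\calS'$, and $\|\cdot\|_Y^\rho$ is subadditive. So, if
$\|\sigma\|_{\bs}<\infty$, the series
$\sum_{\bk}T_{\Delta_{\bk}\sigma}(\bff)$ converges in $Y$ with the
required bound. Its sum is $T_\sigma(\bff)$, because the sums of
$\Delta_{\bk}\sigma$ over $\max_jk_j\le M$ are uniformly bounded and
converge to $\sigma$ almost everywhere.
\end{proof}

The necessity is proved in Subsection \ref{subSharpS}.

\subsection{Symbols with classical derivatives}

\begin{lem}\label{classical}
Let $V\in\calB$ and $R_0,\dots,R_N\ge1$. Suppose that, for all
multi-indices,
\[
|\partial_x^{\alpha_0}\partial_{\xi_1}^{\alpha_1}\cdots
\partial_{\xi_N}^{\alpha_N}\sigma(x,\bxi)|
\le C_\alpha\widetilde V(\bxi)\prod_{j=0}^NR_j^{|\alpha_j|}.
\]
Then $\|\sigma\|_{\bs}\lesssim\|V\|_\calB\prod_{j=0}^NR_j^{s_j+\varepsilon}$
for all $\bs$ and $\varepsilon>0$. The constant may depend on $\bs$,
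$\varepsilon$, and the $C_\alpha$, but not on $V$ or the $R_j$.
\end{lem}

\begin{proof}
Let $M$ be a large even integer. For each $j$ with $2^{k_j}>R_j$, write
\[
\psi_{k_j}(D)=2^{-Mk_j}\widetilde\psi(2^{-k_j}D)|D|^M,\qquad
\widetilde\psi=|\cdot|^{-M}\psi\in\calS,
\]
and let the differential operator $|D|^M$ act on $\sigma$. This gives
\[
|\Delta_{\bk}\sigma(x,\bxi)|\lesssim
\prod_{j=0}^N\min\{1,2^{-k_j}R_j\}^M
\int|\Psi_{\bk}(\bfeta)|\,\widetilde V(\bxi-\bfeta)\,d\bfeta ,
\]
where $\int\langle\bfeta\rangle^L|\Psi_{\bk}(\bfeta)|\,d\bfeta\lesssim1$
uniformly in $\bk$, with $L$ as in Corollary \ref{smear}. For
$\bxi\in\bnu+Q^N$ we have
$\widetilde V(\bxi-\bfeta)\lesssim\langle\bfeta\rangle^LV_L(\bnu)$. Hence
$[\Delta_{\bk}\sigma]\lesssim\prod_j\min\{1,2^{-k_j}R_j\}^MV_L$. Apply
Corollary \ref{smear} and sum over $\bk$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Assume (3). Then \eqref{s0}--\eqref{ssum} hold when all $s_j$ are large.
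By Lemma \ref{classical} with $R_j=1$, every
$\sigma\in S^{\widetilde V}_{0,0}$ has $\|\sigma\|_{\bs}<\infty$. So the
sufficiency part of Theorem \ref{smooth} gives (1). Clearly (1) implies
(2).

Assume (2). We may suppose that $Y$ is $L^p$ or $bmo$. For
$\epsilon\in\ell^\infty((\Z^n)^N)$, the multiplier
\begin{equation}\label{bump}
\sigma_\epsilon(\bxi)=\sum_{\bnu}\epsilon(\bnu)V(\bnu)
\prod_{j=1}^N\widetilde\varphi(\xi_j-\nu_j)
\end{equation}
belongs to $S^{\widetilde V}_{0,0}$. So
$\epsilon\mapsto\|T_{\sigma_\epsilon}\|$ is finite. It is homogeneous,
and its $\rho$th power is subadditive. It is also lower semicontinuous,
by Fatou's lemma, since $T_{\sigma_\epsilon}(\bff)$ depends continuously
on $\epsilon$ in the supremum norm. Baire's theorem gives
$\|T_{\sigma_\epsilon}\|\le C_V\|\epsilon\|_{\ell^\infty}$ with
$C_V<\infty$.

Choose $\bnu$ with $V(\bnu)>0$. Take $\epsilon=\one_{\{\bnu\}}$ and
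$f_j(x)=e^{i\nu_j\cdot x}\check\varphi(x/R)$ with $R\ge1$. Both $f_j$ and
its local maximal function are $O(\langle x/R\rangle^{-M})$ for every
$M$, so $\|f_j\|_{X_j}\lesssim R^{n/p_j}$. Also
$|T_{\sigma_\epsilon}(\bff)(x)|=V(\bnu)|\check\varphi(x/R)|^N$. Letting
$R\to\infty$, we get $1/p\le\sum_j1/p_j$.

Now let $A_j\in\calA(Z_j)$, $0\le j\le N$. For $j\ge1$, take $F_j$ from
Proposition \ref{lower} and put $f_j=\check\varphi F_j$. Then
$\|f_j\|_{X_j}\lesssim1$ and
$\widehat{f_j}=\sum_\nu\widehat{F_j}(\nu)\varphi(\cdot-\nu)$. Given
numbers $\omega_m$ of modulus $1$, choose $\epsilon(\bnu)$ of modulus $1$
so that
$\epsilon(\bnu)\prod_j\widehat{F_j}(\nu_j)
=\omega_{\nu_0}\prod_j|\widehat{F_j}(\nu_j)|$. Then
\begin{equation}\label{output}
T_{\sigma_\epsilon}(\bff)(x)=\check\varphi(x)^N
\sum_{m\in\Z^n}\omega_md_me^{im\cdot x},\qquad
d_m=\sum_{\bnu:\,\nu_0=m}V(\bnu)\prod_{j=1}^N|\widehat{F_j}(\nu_j)| .
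\end{equation}
All sums are finite, and $\Lambda_V(A_0,\dots,A_N)\le\sum_mA_0(m)d_m$.

If $p\le2$, we let the $\omega_m$ be random signs. Khintchine's
inequality gives $\|d\|_{\ell^2}\lesssim C_V$, and hence
$\sum_mA_0(m)d_m\lesssim C_V$.

If $p>2$, Proposition \ref{lower} with $X=Z_0$ gives $F_0$ such that
$|\widehat{F_0}|\ge A_0$ and $\|\check\varphi F_0\|_{Z_0}\lesssim1$. By
the choice of $\varphi$, the function $\check\varphi$ is real, and
$\int\check\varphi(x)^{N+1}e^{im\cdot x}\,dx$ is positive for $m=0$ and
zero for all other $m\in\Z^n$. Choose $\omega_m$ with
$\omega_m\overline{\widehat{F_0}(m)}\ge0$. Since $Y$ is the dual of
$Z_0$,
\[
\sum_mA_0(m)d_m\lesssim
\int T_{\sigma_\epsilon}(\bff)\,\overline{\check\varphi F_0}\,dx
\lesssim C_V .
\]
In both cases $\|V\|_\calB\lesssim C_V$, and (3) follows.
\end{proof}

\section{Sharpness of the theorems}\label{secSharp}

\subsection{Sharpness of the norm $\|\cdot\|_\calR$}

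\begin{proof}[Proof of Theorem \ref{rearr}]
The upper bound is Proposition \ref{rearrupper}. We keep the notation
of Subsection \ref{subRearr}. Let $\Sigma$ be the supremum of
$\|U\|_\calB$ over the finitely supported weights $U$ with $U^*\le V^*$.
We show that $\|V\|_\calR\lesssim\Sigma$.

In cases (a) and (b), take $J$ as in \eqref{setJ}, fix $i\in J$, and put
$d=\sharp J-1$. Then $\sum_{j\in J}u_j=dw$. For $k\in\N_0$ let
\[
S=\{\bnu:\ \nu_j\in Q_k\text{ for }j\in J\setminus\{i\},\quad
\nu_j=0\text{ for }j\notin J\}.
\]
Then $\sharp S=\beta^{dk}$, and $\nu_i\in Q_{k+N}$ on $S$. Put
$U=V^*(\beta^{dk})\one_S$. Let $B_j=\beta^{-ku_j}\one_{Q_{k+N}}$ for
$j\in J$, and $B_j=\one_{D_0}$ for $j\notin J$. By Lemma \ref{dyadic} (1)
and \eqref{extend},
\[
v(dk)=\Lambda_U(B_0,\dots,B_N)\lesssim\Sigma .
\]
Since $v(h+1)\le\beta v(h)$, we get $\|v\|_{\ell^\infty}\lesssim\Sigma$.
This settles (a).

In case (b), choose $j_0$ with $t_{j_0}=q$. For $0\le l\le k$, define
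$S_l$ like $S$, but with the condition $\nu_{j_0}\in D_l$ in place of
$\nu_{j_0}=0$. We still have $\nu_i\in Q_{k+N}$ on $S_l$. Put
\[
U=\sum_{l=0}^kV^*(\beta^{dk+l})\one_{S_l},\qquad
B_{j_0}=\sum_{l=0}^kb(l)\beta^{-lw}\one_{D_l},\qquad\|b\|_{\ell^q}\le1,
\]
and keep the other $B_j$. Since
$\sharp(S_0\cup\dots\cup S_l)=\beta^{dk+l}$, we have $U^*\le V^*$. As
before,
\begin{equation}\label{lowerb}
\sum_{l=0}^kb(l)v(dk+l)\approx\Lambda_U(B_0,\dots,B_N)\lesssim\Sigma .
\end{equation}
Hence $\|v\|_{\ell^{q'}([dk,(d+1)k])}\lesssim\Sigma$ for every $k$. For
large $H$, a bounded number of these intervals cover $[H,2H]$. For small
$H$ we use $\|v\|_{\ell^\infty}\lesssim\Sigma$. Thus
$\|v\|_*\lesssim\Sigma$.

In cases (c) and (d), choose $i\ne j_0$ with $t_i=1$ and $t_{j_0}=q$.
Use the last construction with $J=\{i\}$ and $d=0$. In case (d) take
$b\equiv1$, so that $B_{j_0}=\one_{Q_k}$. If no $Z_j$ is $h^1$, then
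$\|B_j\|_{[Z_j]}\lesssim1$ for all $j$, and \eqref{lowerb} holds. If some
$Z_j$ is $h^1$, put $e=(3^{k+N},0,\dots,0)\in\Z^n$. Translate $U$ by
$(e,\dots,e)$, $B_0$ by $Ne$, and the other $B_j$ by $e$. This preserves
$\Lambda_U(B_0,\dots,B_N)$, $U^*$, and the norms $\|\cdot\|_{[L^t]}$.
When $t_j=1$ we have $B_j\le\one_{Q_{k+N}}$, so the translate of $B_j$ is
dominated by a member of $\calA(h^1)$. Thus \eqref{lowerb} holds again.
Letting $k\to\infty$, we get $\|v\|_{\ell^{q'}}\lesssim\Sigma$ in case (c)
and $\|v\|_{\ell^1}\lesssim\Sigma$ in case (d).

Finally, suppose $\|V\|_\calR=\infty$. Since $V$ is bounded and
$V^*(m+M)\ge V^*((M+1)m)$, every tail $V^*(\cdot+M)$ also has infinite
norm. So we can choose, inductively, finitely supported weights $U_m$
with
\[
\|U_m\|_\calB\ge m,\qquad U_m^*\le V^*(\cdot+M_m),\qquad
M_m=\sum_{l<m}\sharp\supp U_l .
\]
Then $U=\sup_mU_m$ satisfies $U^*\le V^*$ and $U\notin\calB$.
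\end{proof}

\subsection{Sharpness of $s_0,\dots,s_N$}\label{subSharpS}

\begin{proof}[Proof of the necessity in Theorem \ref{smooth}]
Assume that $\|T_\sigma\|\lesssim\|\sigma\|_{\bs}$ for all $\sigma$.
Below, $\varepsilon>0$ is arbitrary.

\emph{Condition \eqref{s0}.}
Let $V$ be a finitely supported weight, and let $A_j\in\calA(Z_j)$ for
$j\ge1$. Take $\sigma_\epsilon$ and $\bff$ as in \eqref{bump} and
\eqref{output}, with all $\omega_m=1$. Then $\|f_j\|_{X_j}\lesssim1$ and
\begin{equation}\label{atzero}
T_{\sigma_\epsilon}(\bff)(0)\gtrsim\Lambda_V(1,A_1,\dots,A_N).
\end{equation}
Let $R=3^l$, $V=\one_{(D_l)^N}$, and
$\sigma(x,\bxi)=\check\varphi(x)e^{-ix\cdot(\xi_1+\dots+\xi_N)}\sigma_\epsilon(\bxi)$.
Then $T_\sigma(\bff)=T_{\sigma_\epsilon}(\bff)(0)\,\check\varphi$. Lemma
\ref{classical}, with $R_0=R$ and the other $R_j=1$, gives
\[
\Lambda_V(1,A_1,\dots,A_N)\lesssim R^{s_0+\varepsilon}\|V\|_\calB .
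\]
As in \eqref{extend}, this extends to all $A_j$ with
$\|A_j\|_{[Z_j]}\lesssim1$. For $A_j=R^{n/t_j-n}\one_{D_l}$, the left side
is $\approx\prod_{j\ge1}R^{n/t_j}$. On the other hand, for test
functions, Lemma \ref{dyadic} (2) gives
\[
\Lambda_V(A_0,\dots,A_N)\le\|A_0\|_{\ell^2(Q_{l+N})}\|A_1\|_{\ell^2(Q_l)}
\prod_{j\ge2}\|A_j\|_{\ell^1(Q_l)}
\lesssim R^{-n/t_0'}\prod_{j\ge1}R^{n/t_j}.
\]
Letting $l\to\infty$, we get $s_0\ge n/t_0'=\min\{n/2,n/p\}$.

Suppose next that $Y=bmo$ and $s_0=0$. For $k\ge2$, let
\[
V(\bnu)=\beta^{-k(1/t_1+1/t_2-1)-l}\quad\text{if}\quad
\nu_1\in D_k,\ \ \nu_0\in D_l,\ \ l\le k-2,\ \ \nu_j=0\ (j\ge3),
\]
and let $V=0$ elsewhere. The Cauchy--Schwarz inequality in $\nu_1$ and
Lemma \ref{dyadic} (2) give, for test functions,
\[
\Lambda_V(A_0,\dots,A_N)\lesssim\sum_l\beta^{-l/2}\|A_0\|_{\ell^2(D_l)}
\lesssim1 .
\]
Take $\sigma(x,\bxi)=e^{i\zeta\cdot x}\sigma_\epsilon(\bxi)$. Only
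boundedly many $\psi_{k_0}(\zeta)$ are nonzero, so
$\|\sigma\|_{\bs}\lesssim\|\sigma_\epsilon\|_{\bs}\lesssim1$ uniformly in
$\zeta$ and $k$. For a bounded continuous function $u$, the oscillation
on a cube of side $2\pi/|\zeta|$ at the origin shows that
$|u(0)|\lesssim\sup_\zeta\|e^{i\zeta\cdot x}u\|_{bmo}$. So \eqref{atzero}
gives $\Lambda_V(1,A_1,\dots,A_N)\lesssim1$, first for test functions and
then whenever $\|A_j\|_{[Z_j]}\lesssim1$. But take
\[
A_j=\beta^{k(1/t_j-1)}\one_{D_{k-1}\cup D_k\cup D_{k+1}}\quad(j=1,2),\qquad
A_j=\one_{D_0}\quad(j\ge3).
\]
Then $\Lambda_V(1,A_1,\dots,A_N)\approx k$, a contradiction.

\emph{Condition \eqref{sj}.}
For $R\ge1$, put $m_j(\xi)=e^{iR|\xi|^2}\varphi(\xi)$ if $p_j>2$, and
$m_j=\varphi$ if $p_j\le2$. Let $g_j=\calF^{-1}\overline{m_j}$. Then
\[
|\partial^\alpha m_j|\le C_\alpha R^{|\alpha|},\qquad
\|g_j\|_{X_j}\lesssim R^{n/p_j-n/t_j}.
\]
For $p_j>2$, the second estimate follows from $\|g_j\|_{L^2}\approx1$ and
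the dispersive estimate $\|g_j\|_{L^\infty}\lesssim R^{-n/2}$. Fix $j$.
Take $\sigma=m_j(\xi_j)\prod_{l\ne j}\varphi(\xi_l)$, $f_j=g_j$, and
$f_l=\check\varphi$ for $l\ne j$. Then
$T_\sigma(\bff)=(\calF^{-1}(\varphi^2))^N$ is independent of $R$. Lemma
\ref{classical} with $V=\one_{\{0\}}$ gives
$1\lesssim R^{s_j+\varepsilon+n/p_j-n/t_j}$, and \eqref{sj} follows.

\emph{Condition \eqref{ssum}.}
If $p=\infty$, this follows from \eqref{sj}. Let $p<\infty$ and
$J=\{j\ge1:s_j<n/t_j\}$. Take
\[
\sigma(x,\bxi)=\check\varphi(x/R)\prod_{j\in J}e^{-ix\cdot\xi_j}m_j(\xi_j)
\prod_{j\notin J}\widetilde\varphi(\xi_j).
\]
Let $f_j=g_j$ for $j\in J$, and $f_j=\check\varphi(\cdot/R)$ for the
other $j\ge1$. Then $T_\sigma(\bff)=c\,\check\varphi(\cdot/R)^{N+1-\sharp J}$
with $c>0$ independent of $R$. Lemma \ref{classical} applies with
$V=\one_{\{0\}}$, $R_j=R$ for $j\in J$, and the other $R_j=1$. Hence
\[
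R^{n/p}\lesssim\prod_{j\in J}R^{s_j+\varepsilon-n/t_j}\prod_{j=1}^NR^{n/p_j}.
\]
Letting $R\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{ssum}.
\end{proof}

\end{document}
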